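\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dynamical irreducibility and Runge's method]
{On counting primes of dynamical irreducibility via Runge's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Ostafe and I.~E.~Shparlinski (2024) have bounded the number of primes
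$p\in[Q,2Q]$ modulo which every iterate of $f\in\Z[X]$ stays irreducible,
for a family containing the quadratic polynomials with an infinite critical
orbit. Their proof, like that of a later refinement with D.~T.~Tran (2026),
depends on linear forms in logarithms. We give a short proof which needs
only a truncated power series and the Brun--Titchmarsh inequality. It also
gives more: the saving $\log\log\log Q$ becomes a power of $\log Q$, and
in the quadratic case the bound is $O(Q/(\log Q)^{3/2})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Write $f^{(n)}$ for the $n$-fold composition of a polynomial $f$ with
itself, with $f^{(0)}(X)=X$. One calls $f$ \emph{dynamically irreducible},
or \emph{stable}, over a field if $f^{(n)}$ is irreducible over that field
for each $n\ge1$. For $f\in\Z[X]$ of degree $d\ge2$, let $\cP_f$ be the set
of primes $p$ for which the reduction of $f$ has this property over $\F_p$,
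and put
$$
P_f(Q)=\#\left(\cP_f\cap[Q,2Q]\right).
$$

The problem of deciding when $\cP_f$ is finite is raised
in~\cite[Question~19.12]{Trends}. For quadratic $f$,
Jones~\cite[Section~6]{Jon} has related $\cP_f$ to the span of the critical
orbit modulo squares. Criteria for $\cP_f$ to have density zero are due to
Ferraguti~\cite{Fer} and K\"onig~\cite{Kon}, and an explicit rate of decay
to M\'erai, Ostafe and Shparlinski~\cite{MOS}.

Ostafe and Shparlinski~\cite{OS} have sharpened that rate. They consider
three classes of $f\in\Z[X]$, each with a distinguished critical point
$\gamma$:
\begin{itemize}
\item[$\cP_1$:] $f'(X)=g(X)^2(aX+b)$ with $g\in\Z[X]$, $a,b\in\Z$, $a\ne0$;
here $\gamma=-b/a$.
\item[$\cP_2$:] $f(X)=f_dX^d+f_{d-1}X^{d-1}+f_0$ with $f_df_{d-1}\ne0$, and
$0$ is pre-periodic (has a finite orbit); here
$\gamma=-(d-1)f_{d-1}/(df_d)$.
\item[$\cP_3$:] $f\in\cP_1$ and $0$ is pre-periodic; here $\gamma$ is as for
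$\cP_1$.
\end{itemize}
Provided $\gamma$ is not pre-periodic, their main
result~\cite[Theorem~1.2]{OS} is
\begin{equation}\label{eq:OS}
P_f(Q)\ll\frac{Q}{\log Q\,\log\log\log Q},\qquad f\in\cP_1\cup\cP_2.
\end{equation}
For $f\in\cP_3$ they replace $\log\log\log Q$ by $\log\log Q$, and by
$\log Q$ under the Generalised Riemann Hypothesis (GRH),
see~\cite[Theorems~1.3 and~1.4]{OS}. The proof of~\eqref{eq:OS} has three
components:
\begin{itemize}
\item[(i)] the bounds of B\'erczes, Evertse and Gy\H{o}ry~\cite{BEG} for
hyperelliptic equations, which rest on linear forms in logarithms;
\item[(ii)] the square-sieve;
\item[(iii)] character sums with Selberg weights, estimated by the
P\'olya--Vinogradov inequality.
\end{itemize}

Very recently, Ostafe, Shparlinski and Tran~\cite{OST} have used arbitrary
subproducts of the orbit in place of products of two terms. They keep~(i),
and they assume, for some $\sigma\in[1/2,1)$, that
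\begin{equation}\label{eq:zero-free}
\text{no Dirichlet $L$-function vanishes in the half-plane $\Re s>\sigma$.}
\end{equation}
For a class wider than $\cP_1\cup\cP_2$, they then save the factor
$(\log Q)^{\log2/(5\log d)}$ over the trivial bound $O(Q/\log Q)$. If
moreover $0$ is pre-periodic or the $abc$-conjecture holds, they save
$Q^{(1-\sigma)\log2/\log(2d^3)}$, see~\cite[Theorems~1.3--1.5]{OST}.

Here we show that the deep input~(i) is unnecessary. As in~\cite{MOS}, we
view $f^{(n+k)}(\gamma)$ as the value of $f^{(k)}$ at a point of very large
height. The resulting equations, however, yield to the elementary method of
Runge~\cite{Run}, that is, to truncating the power series of a square root.
This shows that the first $N$ points of the orbit generate $\gg2^{N/2}$
classes modulo squares. Hence $\cP_f$ lies in a small proportion of the
residue classes to a single modulus, and one application of the
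Brun--Titchmarsh inequality takes the place of~(ii) and~(iii).

\subsection{Main results}

We treat all three classes together, by assuming that
\begin{equation}\label{eq:shape}
f'(X)=(X-\gamma)\,g(X)^2\,G(X),\qquad \gamma\in\Q,\quad g,G\in\Q[X],
\end{equation}
where $\gamma$ is not pre-periodic under $f$, while every root of $G$ is.
For $\cP_1$, and thus for $\cP_3$, take $G=a$. For $\cP_2$, take $g=1$ and
$G=df_dX^{d-2}$.

\begin{theorem}\label{thm:main}
Let $f\in\Z[X]$ of degree $d\ge2$ be as in~\eqref{eq:shape}. Then
$$
P_f(Q)\ll\frac{Q}{(\log Q)^{1+\delta}},\qquad
\text{where}\quad\delta=\frac{\log2}{2\log d}.
$$
\end{theorem}

This unconditional bound contains~\eqref{eq:OS} as well
as~\cite[Theorem~1.3]{OS}. Changing only the last step of the proof, we
obtain a power saving.

\begin{theorem}\label{thm:power}
Let $f\in\Z[X]$ of degree $d\ge2$ be as in~\eqref{eq:shape}, and
assume~\eqref{eq:zero-free}. Then
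$$
P_f(Q)\ll Q^{1-\kappa},\qquad
\text{where}\quad\kappa=\frac{(1-\sigma)\log2}{\log(2d^2)}.
$$
\end{theorem}

The GRH is the case $\sigma=1/2$, so Theorem~\ref{thm:power}
contains~\cite[Theorem~1.4]{OS}; for $d=2$ it then gives
$P_f(Q)\ll Q^{5/6}$. The preprint~\cite{QRH} announces~\eqref{eq:zero-free}
with $\sigma=7/8$, but nothing below relies on it.

Both theorems extend to the class considered in~\cite{OST}, see
Remark~\ref{rem:OST}. They therefore also
improve~\cite[Theorems~1.3--1.5]{OST}, with no appeal to the
$abc$-conjecture.

\section{Preliminaries}

\subsection{Notation and conventions}

The constants implied by $O$, $\ll$ and $\gg$ may depend on $f$, on the
factorisation~\eqref{eq:shape} and on $\sigma$, unless we say otherwise.
The letters $p$ and $\ell$ stand for primes, and $Q$ is taken to be large.

Let $c$ be the leading coefficient of $f$. The leading coefficient $c_n$ of
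$f^{(n)}$ is a power of $c$. We also write
$$
\gamma_n=f^{(n)}(\gamma),\qquad \Delta_n=\operatorname{Disc}f^{(n)}\in\Z,
\qquad n\ge1,
$$
and $\Delta_0=1$. Inside $\Q^*/(\Q^*)^2$ we consider the finite subgroups
$$
\cV_N=\langle\Delta_1,\ldots,\Delta_N\rangle\qquad\text{and}\qquad
\cW_N=\langle\gamma_1,\ldots,\gamma_N\rangle.
$$
Here and throughout we assume that $f$ is dynamically irreducible over
$\Q$, so that $\gamma_n\Delta_n\ne0$ for $n\ge1$. This loses nothing. A
factorisation of $f^{(n)}$ over $\Q$ gives one over $\Z$, which survives
modulo every $p\nmid c$, and then $\cP_f$ is finite.

For a fraction in lowest terms put $h(u/w)=\log\max\{|u|,|w|\}$. Iterating
the standard estimate $h(f(x))=d\,h(x)+O(1)$, $x\in\Q$,
see~\cite[Theorem~3.11]{Sil}, gives
\begin{equation}\label{eq:height}
h(\gamma_n)=\lambda d^n+O(1)
\end{equation}
for some constant $\lambda\ge0$. In fact $\lambda>0$, because an infinite
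set of rationals has unbounded height.

\subsection{Primes in progressions and character sums}

The only fact about the distribution of primes behind
Theorem~\ref{thm:main} is the Brun--Titchmarsh inequality,
see~\cite[Theorem~2]{MV1}.

\begin{lemma}\label{lem:BT}
For $x>q\ge1$, each reduced residue class modulo $q$ contains at most
$2x/(\varphi(q)\log(x/q))$ primes $p\le x$.
\end{lemma}

The next bound is needed only for Theorem~\ref{thm:power}. For $\sigma=1/2$
it is~\cite[Equation~(13.21)]{MV2}, and the usual proof works in general.

\begin{lemma}\label{lem:char}
Assume~\eqref{eq:zero-free}. For a non-principal character $\chi$ modulo $q$
and $x\ge2$, we have $\sum_{p\le x}\chi(p)\ll x^\sigma\log(qx)$.
\end{lemma}

\begin{proof}
By partial summation it suffices to show that
$$
\psi(x,\chi)=\sum_{n\le x}\chi(n)\Lambda(n)\ll x^\sigma\log x\,\log(qx).
$$
This is trivial unless $\log q\le x^{1/2}$. The explicit
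formula~\cite[Chapter~19]{Dav}, truncated at height $x$, gives
$$
\psi(x,\chi)\ll\sum_{|\Im\rho|\le x}\frac{x^{\Re\rho}}{|\rho|}
+\log^2(qx)+x^{1/4}\log x,
$$
where $\rho$ runs over the zeros of $L(s,\chi)$ with $0<\Re\rho<1$.
By~\eqref{eq:zero-free} and the functional equation,
$1-\sigma\le\Re\rho\le\sigma$. Each unit interval contains $\Im\rho$ for
$O(\log(qx))$ of the zeros in the sum, and the bound follows.
\end{proof}

\subsection{Square values of polynomials}\label{sec:Runge}

For $R\ge1$, let $\cF_R$ be the set of polynomials $F\in1+4T\Z[T]$ with no
complex zero in the disc $|T|\le1/R$. This set is closed under products.
Let $F\in\cF_R$ have degree at most $D$, where $D$ is a positive integer.
Factoring $F$ into linear factors, we get
\begin{equation}\label{eq:F}
|F(\tau)|\le(1+R|\tau|)^D,\qquad\tau\in\mathbb{C}.
\end{equation}
Since $\sqrt{1+4Y}=1+2Y-2Y^2+\cdots$ has integer coefficients, we have
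\begin{equation}\label{eq:series}
\sqrt{F(T)}=\sum_{j\ge0}b_jT^j,\qquad b_0=1,\quad b_j\in\Z,\quad
|b_j|\le2^DR^j,
\end{equation}
where the last bound is Cauchy's estimate on the circle $|T|=1/R$.

For $t\in\Q^*$, let $\cS(t)$ consist of the primes dividing the numerator of
$t$, together with the real place $\infty$ if $|t|\le1/(2R)$. For
$v\in\cS(t)$, the series~\eqref{eq:series} at $T=t$ converges absolutely in
$\Q_v$. Its sum $r_v(F)$ is a square root of $F(t)$, and
$r_v(F\widetilde F)=r_v(F)r_v(\widetilde F)$.

The following is Runge's argument~\cite{Run}, run at several places at once
in the manner of Bombieri~\cite{Bom}; see also Levin~\cite{Lev}. What
matters for us is that the bound is linear in $D$.

\begin{lemma}\label{lem:Runge}
Let $F\in\cF_R$ have degree at most $D$ and not be a square in $\Q[T]$.
Suppose that $t\in\Q^*$ and $y\in\Q$ satisfy $F(t)=y^2$, and that
$r_v(F)=y$ for all $v\in\cS(t)$. Then $h(t)\ll D$, where the implied
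constant depends only on $R$.
\end{lemma}

\begin{proof}
Some $b_j$ with $D<j\le2D$ is non-zero. Otherwise the square of
$\sum_{j\le D}b_jT^j$ would agree with $F$ modulo $T^{2D+1}$, and hence
equal $F$. So the sums $\sum_{j\le M}b_jt^j$ with $D\le M\le2D$ are not all
equal, and we can fix $M$ in this range with
\begin{equation}\label{eq:z}
z=yt^{-M}-\sum_{j=0}^Mb_jt^{j-M}\ne0.
\end{equation}
By hypothesis, for each $v\in\cS(t)$ we also have
\begin{equation}\label{eq:tail}
z/t=\sum_{j>M}b_jt^{j-M-1}\qquad\text{in }\Q_v.
\end{equation}

Write $t=u/w$ in lowest terms. If $\ell\nmid u$, then $1/t$ is
$\ell$-integral, and so is $(yt^{-M})^2=t^{-2M}F(t)\in\Z[1/t]$. Thus
$|z|_\ell\le1$ by~\eqref{eq:z}. If $\ell\mid u$, then
$|z|_\ell\le|t|_\ell=|u|_\ell$ by~\eqref{eq:tail}. Therefore $z$ is a
non-zero integer multiple of $u$, and so
$$
|u|\le|z|\qquad\text{and}\qquad|w|\le|z/t|.
$$

If $|t|\le1/(2R)$, then~\eqref{eq:series} and~\eqref{eq:tail} with
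$v=\infty$ give
$$
|z|\le|z/t|\le2^{D+1}R^{M+1}.
$$
If $|t|>1/(2R)$, then $|y|\le(3R|t|)^M$ by~\eqref{eq:F},
so~\eqref{eq:series} and~\eqref{eq:z} give
$$
|z|\le(3R)^M+2^{D+1}(2R)^M\qquad\text{and}\qquad|z/t|\le2R|z|.
$$
As $M\le2D$, in both cases $h(t)\ll D$.
\end{proof}

\section{Square classes generated by iterations}

\subsection{Discriminants of iterations}

Both parts of the next lemma are classical. The first is a case of
Stickelberger's theorem, applied to dynamical irreducibility
in~\cite{GNOS}. The second comes from the usual recursion for discriminants
of iterates, compare~\cite{AHM}.

\begin{lemma}\label{lem:disc}
Let $f$ be as in~\eqref{eq:shape}.
\begin{itemize}
\item[(a)] If $p\in\cP_f$ and $p\nmid2c$, then
$\left(\frac{\Delta_n}{p}\right)=(-1)^{d-1}$ for all $n\ge1$.
\item[(b)] There is a finite subgroup $\cE$ of $\Q^*/(\Q^*)^2$ such that
$\cE\cV_N=\cE\cW_N$ for all $N\ge1$.
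\end{itemize}
\end{lemma}

\begin{proof}
(a) The Frobenius map permutes the roots $\alpha_i$ of $f^{(n)}$ modulo $p$
in a single cycle of length $d^n$. It therefore multiplies
$c_n^{d^n-1}\prod_{i<j}(\alpha_i-\alpha_j)$, a non-zero square root of
$\Delta_n$, by $(-1)^{d^n-1}=(-1)^{d-1}$. Now use Euler's criterion.

(b) Let $\alpha$ run over the complex roots of $f^{(n)}$, and let $\doteq$
denote equality up to a sign and an integer power of $c$. The values
$f(\alpha)$ run $d$ times over the roots of $f^{(n-1)}$. Hence the chain
rule and~\eqref{eq:shape} give
\begin{align*}
\Delta_n&\doteq\prod_\alpha\bigl(f^{(n-1)}\bigr)'(f(\alpha))\,f'(\alpha)\\
&\doteq\Delta_{n-1}^d\,\gamma_n
\Bigl(\prod_\alpha g(\alpha)\Bigr)^2\prod_\alpha G(\alpha).
\end{align*}
The last two products are rational, and they are non-zero since
$\Delta_n\ne0$. If $G=a\prod_\beta(X-\beta)$, then
$$
\prod_\alpha G(\alpha)\doteq a^{d^n}e_n,\qquad\text{where}\quad
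e_n=\prod_\beta f^{(n)}(\beta)\in\Q^*.
$$
Each $\beta$ is pre-periodic, so $e_n$ takes only finitely many values. Let
$\cE$ be generated by these values and by $-1$, $a$, $c$. Then the classes
of $\Delta_n$ and $\Delta_{n-1}^d\gamma_n$ agree modulo $\cE$, and the claim
follows by induction on $N$.
\end{proof}

\subsection{The orbit modulo squares}

We come to the central estimate. It uses only that $f$ is dynamically
irreducible over $\Q$ and that $\gamma\in\Q$ has an infinite orbit.

\begin{lemma}\label{lem:orbit}
For $N\ge1$ we have $\#\cW_N\gg2^{N/2}$.
\end{lemma}

\begin{proof}
For $k\ge1$ consider the reversed iterate
$$
F_k(T)=\prod_{f^{(k)}(\alpha)=0}(1-4c\alpha T)
=\frac{(4cT)^{d^k}}{c_k}\,f^{(k)}\!\left(\frac1{4cT}\right).
$$
The roots $\alpha$ are bounded independently of $k$, since $|f(x)|\ge|x|$
for all large complex $x$. Furthermore, $c^{d-1}f(\alpha)$ is a monic
polynomial in $c\alpha$ over $\Z$. Thus $c\alpha$ is an algebraic integer
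whenever $cf(\alpha)$ is, and by induction on $k$ all the numbers $c\alpha$
are algebraic integers. Hence all $F_k$ lie in $\cF_R$, for some $R$
depending only on $f$. They are irreducible over $\Q$, of distinct degrees
$d^k$.

Let $n=\lfloor N/2\rfloor$ and $K=n-n_0$, where $n_0$ is a large constant
to be fixed below. We may assume that $K\ge1$. At the point
$t=1/(4c\gamma_n)$ we have
\begin{equation}\label{eq:values}
F_k(t)=\frac{\gamma_{n+k}}{c_k\gamma_n^{d^k}}\ne0.
\end{equation}
Every prime in $\cS(t)$ divides the denominator of $\gamma_n$, and hence
that of $\gamma$. So $\#\cS(t)\le s$ for a constant $s$.

For $I\subseteq\{1,\ldots,K\}$ put $F_I=\prod_{k\in I}F_k$. We claim that
$F_I(t)$ is a square in $\Q$ for at most $2^s$ sets $I$. For each such set
write $F_I(t)=y_I^2$ with $y_I\in\Q$, $y_I>0$, and record the signs
$$
r_v(F_I)/y_I=\pm1,\qquad v\in\cS(t).
$$
If the claim fails, two sets $I\ne J$ have the same signs, and so
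$$
r_v(F_IF_J)=y_Iy_J,\qquad v\in\cS(t).
$$
The polynomial $F_IF_J\in\cF_R$ is not a square, and its degree is at most
$4d^K$. Lemma~\ref{lem:Runge} now gives $h(t)\ll d^{n-n_0}$, whereas
$h(t)=\lambda d^n+O(1)$ by~\eqref{eq:height}. The implied constants do not
depend on $n_0$, and $n>n_0$. So this is impossible once $n_0$ is large
enough, which proves the claim.

In other words, the homomorphism $(\Z/2\Z)^K\to\Q^*/(\Q^*)^2$ given by
$I\mapsto F_I(t)$ has a kernel of order at most $2^s$.
By~\eqref{eq:values}, its image lies in the group generated by $\cW_N$ and
$c$. Therefore $\#\cW_N\ge2^{K-s-1}\gg2^{N/2}$.
\end{proof}

\section{Proofs of main results}

\subsection{Reduction to a single modulus}

Given $N\ge1$, let $q$ be the absolute value of the product of $4c$, of the
squarefree integers representing the classes in $\cE$, and of the
numerators and denominators of $\gamma_1,\ldots,\gamma_N$.

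Let $a$ be the squarefree integer representing a class in $\cV_N$. By
Lemma~\ref{lem:disc}(b) we have $4a\mid q$. By quadratic reciprocity there
is then a real character $\chi_a$ modulo $q$, non-principal unless $a=1$,
with $\chi_a(p)=\left(\frac ap\right)$ for all $p\nmid q$. These characters
form a group $\cX$ isomorphic to $\cV_N$. From~\eqref{eq:height} and
Lemmas~\ref{lem:disc}(b) and~\ref{lem:orbit} we obtain
\begin{equation}\label{eq:qX}
\log q\le Cd^N\qquad\text{and}\qquad
\#\cX\ge\frac{\#\cW_N}{\#\cE}\gg2^{N/2}=d^{\delta N},
\end{equation}
with a constant $C>0$ independent of $N$.

The $\Delta_n$ generate $\cV_N$, so by Lemma~\ref{lem:disc}(a),
\begin{equation}\label{eq:const}
\text{each $\chi\in\cX$ is constant on $\{p\in\cP_f:\ p\nmid q\}$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Take the largest $N$ with $Cd^N\le\frac12\log Q$. Then $q\le Q^{1/2}$ and
$\#\cX\gg(\log Q)^\delta$ by~\eqref{eq:qX}. No prime $p\ge Q$ divides $q$.
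So by~\eqref{eq:const} the primes counted by $P_f(Q)$ lie in one coset of
the common kernel of the characters in $\cX$, that is, in
$\varphi(q)/\#\cX$ reduced classes modulo $q$. Lemma~\ref{lem:BT} gives
$$
P_f(Q)\le\frac{\varphi(q)}{\#\cX}\cdot\frac{4Q}{\varphi(q)\log(2Q/q)}
\ll\frac{Q}{(\log Q)^{1+\delta}},
$$
as required. \qed

\begin{remark}
For~\eqref{eq:OS} alone, even Lemma~\ref{lem:BT} can be dispensed with.
Take the largest $N$ with $Cd^N\le\log\log Q$, so that $q\le\log Q$. By the
prime number theorem for progressions (Siegel--Walfisz), each reduced class
contains $O(Q/(\varphi(q)\log Q))$ primes up to $2Q$. The same count then
saves $(\log\log Q)^\delta$, which is still more than in~\eqref{eq:OS}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:power}}

Take the largest $N$ with $d^N\le Q^{(1-\sigma)/(1+\delta)}$. There are
$O(\log q)$ primes dividing $q$. If $\cP_f$ contains a prime $p_0\nmid q$,
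then the average
$$
\frac1{\#\cX}\sum_{\chi\in\cX}\chi(p_0)\chi(p)
$$
equals $0$ or $1$ for every $p$, and by~\eqref{eq:const} it equals $1$ for
all $p\in\cP_f$ with $p\nmid q$. We sum it over $p\in[Q,2Q]$, bounding the
principal character trivially and the others by Lemma~\ref{lem:char}.
Whether or not $p_0$ exists, \eqref{eq:qX} now gives
$$
P_f(Q)\ll\frac{Q}{\#\cX}+Q^\sigma\log(qQ)\ll Qd^{-\delta N}+Q^\sigma d^N
\ll Q^{1-(1-\sigma)\delta/(1+\delta)}.
$$
It remains to note that $\delta/(1+\delta)=\log2/\log(2d^2)$. \qed

\begin{remark}\label{rem:OST}
In the class of~\cite{OST}, the factor $X-\gamma$ in~\eqref{eq:shape} is
replaced by $\prod_{k\in\cK}\left(X-f^{(k)}(\gamma)\right)$, where $\cK$ is
a finite set of non-negative integers containing $0$,
see~\cite[Section~2.3]{OST}. Both theorems remain true for such $f$. In the
proof of Lemma~\ref{lem:disc}(b), the factor $\gamma_n$ becomes
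$\prod_{k\in\cK}\gamma_{n+k}$. Put $m=\max\cK$ and adjoin
$\gamma_1,\ldots,\gamma_m$ to $\cE$. The same induction gives
$\cE\cV_N=\cE\cW_{N+m}$. If $q$ is formed from
$\gamma_1,\ldots,\gamma_{N+m}$, then~\eqref{eq:qX} and~\eqref{eq:const}
still hold, and the two proofs above use nothing else about $f$.
\end{remark}

\end{document}
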